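# The Decidability Boundary for Graded Modal Logics that Count along Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study graded modal logics whose operators count the worlds reachable along paths with labels in prescribed regular languages. Graded modal logic over transitive frames is one example, and number restrictions on role chains in description logics are another. We give a condition on the languages under which satisfiability with global axioms is decidable. For finite languages the condition is exact: the problem is ExpTime-complete under unary coding if the condition holds, and undecidable otherwise. This characterizes the acyclic role boxes on whose roles one may safely count. We show that no algorithm recognizes these role boxes. When converse modalities are added, the boundary moves, and can be recognized in polynomial time.

## I. Introduction

A graded modal operator counts worlds: $\Diamond_{\ge C}\varphi$ says that at least $C$ successors satisfy $\varphi$. Given several accessibility relations, one may also wish to count along their composites, for instance grandchildren, or parts at any depth. Let $\Sigma$ be a finite alphabet of relation names. A *family* is a finite set $\mathcal L$ of non-empty regular languages of non-empty words over $\Sigma$. It is *finitary* if all these languages are finite. For $L\in\mathcal L$, the formula $\Diamond^L_{\ge C}\varphi$ says that at least $C$ distinct worlds satisfying $\varphi$ are reachable by paths labelled in $L$. We add an ordinary diamond for each letter, and write $\mathrm{Sat}(\mathcal L)$ for the satisfiability problem with global axioms. Our question is: for which $\mathcal L$ is this problem decidable?

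Counting along $a^+$ is counting over a transitive frame. This case, and that of unrestricted composition, are understood.

**Theorem 1.** *Satisfiability for graded modal logic over transitive frames is decidable* [15] *and NExpTime-complete* [14]. *Concept satisfiability for $\mathcal{ALC}$ with number restrictions on arbitrary compositions of relations is decidable, but becomes undecidable when transitive closure is added* [1].

The difficulty is that upper bounds force paths to meet. If $\Diamond^L_{\le1}p$ holds at $x$, then any two $L$-paths from $x$ to $p$-worlds end at the same world. The tree-model property is lost, and we must determine whether the resulting cycles can be assembled into grids. The answer is delicate. We shall see that counting along $ab$ is decidable, whereas counting along $aa$ is not.

We describe the forced cycles by string rewriting. A step replaces a factor belonging to some $L\in\mathcal L$ by a word of the same $L$. A sequence of steps traces out a plane graph, its *diagram*. A diagram that is not a concatenation of smaller ones is a *block*. We call $\mathcal L$ *tame* if every block can be crossed in boundedly many moves of a certain kind, defined in Section II. For finitary families, this just means that every block has a directed path of bounded length from its first vertex to its last.

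**Theorem 2.** *If $\mathcal L$ is tame, then every satisfiable input has a countable model of computably bounded treewidth, and $\mathrm{Sat}(\mathcal L)$ is decidable.*

The proof is in Section III. The family $\{a^+\}$ is tame, so Theorem 2 includes the decidability of the transitive case. Our main result is that, for finite languages, there are no further decidable cases.

**Theorem 3.** *For a finitary family $\mathcal L$, the following are equivalent:*

1. *$\mathrm{Sat}(\mathcal L)$ is decidable;*
2. *$\mathcal L$ is tame;*
3. *the diagrams of $\mathcal L$ have bounded treewidth;*
4. *every satisfiable input has a countable model of finite treewidth.*

*If these conditions hold, $\mathrm{Sat}(\mathcal L)$ is ExpTime-complete under unary coding of subscripts. Otherwise it is $\Pi^0_1$-complete, even when the only graded operators used are $\Diamond^L_{\le1}$.*

The proof is completed in Section IV.

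In description logics, composite relations are introduced by a *role box*, a finite set of inclusions $a_1\circ\dots\circ a_n\sqsubseteq b$. The logic $\mathcal{SROIQ}$ underlying OWL 2 forbids number restrictions on any role implied by a chain of two or more roles [12]. Following Kazakov, Sattler and Zolin [15], call a role box *safe* if number restrictions may be allowed on all its roles without losing decidability. Here the underlying logic is $\mathcal{ALCQ}$ with TBoxes.

**Theorem 4.** *An acyclic role box is safe if and only if its family of languages is tame. It is undecidable whether a given acyclic role box is safe, even if each left-hand side has length at most two and no role occurs both on a left-hand side and on a right-hand side.*

Thus no checkable restriction on role boxes can admit exactly the safe ones. We prove Theorem 4 in Section V.

The situation changes if ungraded converse diamonds are available. Denote the resulting problem by $\mathrm{Sat}^-(\mathcal L)$. Call $\mathcal L$ *ranked* if natural numbers can be assigned to the letters and the languages so that every word of each $L\in\mathcal L$ ends in a letter of the same rank as $L$, while its other letters have greater rank.

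**Theorem 5.** *If $\mathcal L$ is ranked, then $\mathrm{Sat}^-(\mathcal L)$ is decidable. If $\mathcal L$ is finitary and not ranked, then $\mathrm{Sat}^-(\mathcal L)$ is undecidable. Whether a finitary family is ranked can be tested in polynomial time.*

We prove Theorem 5 in Section VI.

The closest earlier work is [1] and [15]. The former treats whole sets of role constructors rather than fixed languages. The latter treats role hierarchies with transitive roles, giving undecidable examples and a sufficient condition for safety. Complexity bounds for counting on transitive relations, with nominals or converse, appear in [10] and [3]. That decidability should coincide with bounded treewidth is a theme familiar from monadic second-order logic [18], [16]. Our diagrams are the usual diagrams of semigroup theory [9]. The proof of Lemma 6 adapts Hennie's crossing-sequence argument [11], and that of Lemma 3 uses the dominance frontiers of compiler theory [7].

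## II. Preliminaries

A *structure* is a non-empty digraph with edges labelled in $\Sigma\neq\emptyset$, together with a valuation of proposition letters. Its vertices are *worlds*. Paths are directed unless we say otherwise, and may repeat vertices. For a language $K$, a *$K$-path* is a path with label in $K$, and $K(x)$ is the set of ends of $K$-paths from $x$.

Formulas are built from proposition letters by Boolean connectives, the diamonds $\Diamond^a$ ($a\in\Sigma$), and the operators $\Diamond^L_{\ge C}$ ($L\in\mathcal L$, $C\ge1$). The formula $\Diamond^L_{\ge C}\psi$ holds at $x$ if at least $C$ members of $L(x)$ satisfy $\psi$. We abbreviate $\neg\Diamond^L_{\ge C+1}\psi$ to $\Diamond^L_{\le C}\psi$, and $\neg\Diamond^a\neg\psi$ to $\Box^a\psi$.

An input to $\mathrm{Sat}(\mathcal L)$ is a pair $\varphi=(\varphi_0,\varphi_1)$ of formulas. A *model* of $\varphi$ is a structure in which $\varphi_0$ holds somewhere and $\varphi_1$ everywhere. The family $\mathcal L$ is fixed throughout. If it is finitary, $\ell\ge1$ bounds the lengths of its words.

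Being a model of $\varphi$ is expressible in monadic second-order logic. We use the following result of Courcelle [6]: given a sentence of that logic and a number $w$, it is decidable whether the sentence has a countable model of treewidth at most $w$.

A *step* replaces a factor $u$ of a word by a word $v$, where $u,v\in L$ for some $L\in\mathcal L$. We allow $u=v$. A *derivation* is a finite sequence of steps starting from a non-empty word. Two words are *congruent* if some derivation leads from one to the other.

The *diagram* of a derivation is drawn as follows. Begin with a path from a vertex $s$ to a vertex $t$, labelled by the first word. This is the *top*, and is the first *current path*. For a step replacing $u$ by $v$, draw a new path labelled $v$ below the relevant part of the current path. It has the same ends as that part, but new edges and new inner vertices, and it replaces that part in the current path. The two paths are the *sides* of an *$L$-cell*, and their ends are its *source* and *sink*. The inner vertices of the old side are said to be *removed*, though they remain in the diagram. The last current path is the *bottom*.

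A diagram is a plane acyclic digraph, and each of its vertices lies on a path from $s$ to $t$. It is a *block* if all inner vertices of its top are removed. The top vertices that are never removed cut any diagram into a series of blocks. A *brick* is the label of the top of a block.

A derivation can be followed by its reverse. This restores the first word, with the unremoved top vertices in their original positions. Hence:

**(U)** *If each of several top vertices is removed by some derivation, then a single derivation removes them all.*

Now suppose that the vertices of a diagram are coloured. An $L$-path is *watched* if it starts at the source of an $L$-cell and ends at a vertex with the same colour as the sink of that cell. A *jump* is a single edge or a non-empty suffix of a watched path.

**Definition.** A family is *tame* if there is a computable function $k$ such that every block, coloured in any way with at most $c$ colours, has a path from $s$ to $t$ composed of at most $k(c)$ jumps.

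For a finitary family, jumps have length at most $\ell$. Tameness then says that the directed distance from $s$ to $t$ in blocks is bounded, and we take $k$ to be constant.

For an example with infinite languages, suppose that $uw\in L$ whenever $u\in L\in\mathcal L$, $|u|\ge2$ and $w\in\Sigma^*$. This covers $\{a^+\}$ and $\{\{a\},a^+\}$ over $\Sigma=\{a\}$. Any vertex $y\ne s,t$ of a block is an inner vertex of a side of some cell. So we can jump from $y$ to a vertex that has the colour of that cell's sink, and from which no further vertex of that colour is reachable. Each such jump strictly shrinks the set of colours lying ahead. Hence the family is tame, with $k(c)=c+1$.

## III. Tame families

This section establishes Theorem 2 and the complexity bound of Theorem 3. Fix a tame family and an input $\varphi$. Let $N\ge1$ bound the subscripts in $\varphi$. Let $\mathcal Q$ be the finite set of left quotients of the languages in $\mathcal L$ and of the languages $\{a\}$, $a\in\Sigma$. The *type* of a world is the set of subformulas of $\varphi$ true at it. Put $c=2^{|\varphi|}$ and $k=k(c)$.

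### A. Models of bounded treewidth

**Lemma 1.** *If $\varphi$ has a model, it has one of out-degree at most $d=N\cdot|\mathcal Q|\cdot|\varphi|$.*

*Proof.* Well-order the worlds. For each world $x$, each $K\in\mathcal Q$ and each subformula $\psi$, order the $\psi$-worlds in $K(x)$ by the length of a shortest $K$-path from $x$, breaking ties by the well-order. *Choose* the first $N$ of them, or all if there are fewer. For each chosen world, retain the first edge of a shortest $K$-path to it, unless that path is empty. Delete all edges not retained.

Suppose $z$ is chosen for $(x,K,\psi)$, and the edge retained for it is an $a$-edge from $x$ to $y$. Any world preceding $z$ in the order for $(y,a^{-1}K,\psi)$ also precedes it in the order for $(x,K,\psi)$. So $z$ is chosen for $(y,a^{-1}K,\psi)$. By induction on path length, every chosen world remains in $K(x)$. Thus all counts up to $N$ are preserved, and by induction so is the truth of every subformula. ∎

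Call a triple $(x,L,z)$ with $L\in\mathcal L$ *narrow* if $z\in L(x)$ and at most $N$ members of $L(x)$ have the type of $z$. A *flip* replaces, within a path, one $L$-path from $x$ to $z$ by another, where $(x,L,z)$ is narrow.

**Lemma 2.** *If $\varphi$ has a model, it has a model $\mathfrak B$ of out-degree at most $d$, with a root from which every world is reachable, such that any two paths from the root with the same end are connected by flips.*

*Proof.* Take $\mathfrak A$ from Lemma 1, and a world $w_0$ satisfying $\varphi_0$. The worlds of $\mathfrak B$ are the classes $[P]$ of paths from $w_0$, where paths connected by flips are identified. The root is the class of the empty path. For each edge $e$ leaving the end of $P$, draw an edge from $[P]$ to $[Pe]$ with the label of $e$. Let $\pi([P])$ be the end of $P$, and pull the valuation back along $\pi$.

Paths of $\mathfrak A$ lift uniquely to $\mathfrak B$ once their first world is lifted. So $\pi$ maps $K(x)$ onto $K(\pi(x))$ for every language $K$. If $(\pi(x),L,z)$ is narrow, then $z$ has exactly one preimage in $L(x)$. Hence the number of members of $L(x)$ lying over worlds of a given type either equals the corresponding number in $\mathfrak A$, or both numbers exceed $N$. By induction on formulas, $\pi$ preserves types. Consequently narrow triples lift to narrow triples, and flips lift to flips. Two paths of $\mathfrak B$ from the root with the same end project to paths in the same class, and so are connected by flips. ∎

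In $\mathfrak B$, say that $y$ *points to* $z$ if there is an edge from $y$ to $z$, or if, for some $K\in\mathcal Q$, the world $z$ is one of at most $N$ worlds of its type in $K(y)$. Each world points to at most $d+N|\mathcal Q|c$ worlds. Let $B_n(y)$ be the set of worlds reachable from $y$ by following at most $n$ pointers.

A sequence of flips determines a derivation, whose diagram maps homomorphically into $\mathfrak B$. Colour each vertex with the type of its image. Consider a watched $L$-path from $x$ through $y$ to $z$, and let $K$ be the quotient of $L$ by the label of its part before $y$. In $\mathfrak B$ we have $K(y)\subseteq L(x)$, and $L(x)$ has at most $N$ members of the type of $z$. So the image of $y$ points to the image of $z$. Tameness therefore gives:

**(R)** *Each block of such a diagram contains a path from its first vertex to its last vertex $z$ such that, in $\mathfrak B$, we have $z\in B_k(y)$ for every $y$ on the path.*

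We call such a path a *route*.

A world $v$ *dominates* $y$ if every path from the root to $y$ contains $v$. As is well known, domination is the reflexive ancestor relation of a tree on the worlds, the *dominator tree*.

**Lemma 3.** *(i) If $z$ is a child of $x$ in the dominator tree, then $z\in B_k(x)$. (ii) If there is an edge from $y$ to $z$, and $v$ dominates $y$ but not $z$, then $z\in B_{2k+1}(v)$.*

*Proof.* (i) Let $P$ be a simple path from the root to $z$. No world of $P$ strictly between $x$ and $z$ dominates $z$. By Lemma 2, each of them is removed by some sequence of flips. By the argument for (U), one sequence removes them all. The last block of its diagram begins at $x$ or earlier on $P$. Since $x$ dominates $z$ and $P$ is simple, the image of a route through this block contains $x$. Hence $z\in B_k(x)$.

(ii) Let $P$ consist of a simple path from the root to $y$, followed by the edge to $z$. Take a sequence of flips from $P$ to a path avoiding $v$. *Mark* the top vertices from $v$ to $y$ inclusive. Their images are all dominated by $v$, so all marked vertices are eventually removed. Consider the step at which the last of them are removed. Let $\Delta'$ and $\Delta''$ be the diagrams just before and just after this step, and let $v'$ be the first marked vertex not removed in $\Delta'$.

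We claim that $v'\in B_k(v)$. This is trivial if $v'=v$. Otherwise $v'$ ends a block of $\Delta'$ that begins before $v$. As $v$ dominates $v'$, the image of a route through that block contains $v$, proving the claim.

The step in question removes $v'$. So $v'$ points to the sink $w$ of the new cell. The last block of $\Delta''$ begins before $v$ and ends at $z$. Consider a route through it. If the route uses the new side of the new cell, it passes through $w$. If not, it lies in $\Delta'$, and so passes through the cut vertex $v'$. Thus $z\in B_k(w)$ or $z\in B_k(v')$. In either case $z\in B_{2k+1}(v)$. ∎

**Lemma 4.** *The structure $\mathfrak B$ has a tree decomposition in which each bag is contained in some $B_{2k+1}(v)$.*

*Proof.* Use the dominator tree. Let $F(v)$ be the set of worlds not dominated by $v$ that have an in-neighbour dominated by $v$. The bag at $v$ consists of $v$, its children and $F(v)$. By Lemma 3, it is contained in $B_{2k+1}(v)$.

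Consider an edge from $y$ to $z$. The parent of $z$, if there is one, dominates $y$. So if $y$ dominates $z$, then $z$ is $y$ or a child of $y$. Otherwise $z\in F(y)$. In both cases the edge lies in the bag at $y$.

Now suppose $z\in F(v)$, as witnessed by $y$. Ascend the tree from $v$. We have $z\in F(v')$ for each $v'$ met, until we first meet a dominator of $z$. Since the parent of $z$, if any, dominates $y$, that dominator is $z$ or its parent. Hence the bags containing $z$ form a subtree. ∎

The model $\mathfrak B$ is countable, and Lemma 4 bounds its treewidth computably. Theorem 2 now follows from Courcelle's result.

### B. Membership in ExpTime

**Lemma 5.** *If $\mathcal L$ is finitary and tame, then $\mathrm{Sat}(\mathcal L)$ is ExpTime-complete under unary coding.*

*Proof.* The lower bound holds already for ordinary modal logic with global axioms [5]. For the upper bound, $d$ is polynomial in $|\varphi|$, the number $k$ is constant, and each world points to at most $(d+1)^\ell$ worlds. So the bags of Lemma 4 have polynomial size.

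Adding to every bag the out-neighbours of its members again gives a tree decomposition, since a world shares a bag with each of its in-neighbours. Do this $\ell$ times. The bags still have polynomial size, and each world now lies in a bag containing everything within $\ell$ edges of it.

Label each world with its type and its out-degree, and number the edges leaving it from 1 to that degree. Encode the decomposition in the usual way as a binary tree, labelled with structures over a polynomial pool of names. Consider the following conditions on such a tree.

- Adjacent nodes agree on the labels of shared worlds, and equally numbered edges leaving the same world coincide.
- Each world $x$ lies in a bag in which $x$, and every world fewer than $\ell$ edges from $x$, displays all its outgoing edges. In that bag, the type of $x$ is correct relative to the valuation and the displayed types.
- Every type contains $\varphi_1$, and some type contains $\varphi_0$.

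Any tree satisfying these conditions encodes a model, by induction on formulas. A two-way alternating parity automaton checks them by tracing at most two names at a time through the tree. It has polynomially many states and an alphabet of exponential size. Its emptiness is therefore decidable in exponential time [19]. ∎

## IV. Finitary families

Throughout this section, $\mathcal L$ is finitary. The *span* of a diagram is the length of a shortest *undirected* path from $s$ to $t$. In Section IV-A we show that, if blocks have bounded span, then $\mathcal L$ is tame. In Section IV-B we show that, if they do not, then $\mathrm{Sat}(\mathcal L)$ is undecidable.

### A. From undirected to directed paths

**Lemma 6.** *If blocks have bounded span, then the bricks fall into finitely many congruence classes.*

*Proof.* Let $r$ bound the spans. In each block, choose a simple undirected path $Z$ from $s$ to $t$ of length at most $r$. Close $Z$ up by an arc through the outer face, dividing that face into a part $\top$ adjoining the top and a part $\bot$ adjoining the bottom. Each edge then lies between two faces. One is its *producer*: the cell that created it, or $\top$. The other is its *consumer*: the cell that replaced it, or $\bot$.

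The closed curve divides the faces into an *upper half*, containing $\top$, and a *lower half*, containing $\bot$. Regarded as graphs, the halves meet exactly in $Z$. Say that one cell *feeds* another if it produces an edge that the other consumes. The feeding relation is acyclic.

Record the following finite amount of information:

- the length of $Z$, the labels and directions of its edges, and which half produces each of them;
- for each half, the pairs of vertices of $Z$ joined by a non-empty path in that half;
- for each half, the pairs $(e,e')$ of edges of $Z$ for which that half has a sequence of cells, each feeding the next, such that the first consumes $e$ and the last produces $e'$.

Suppose that blocks $\Delta_1$ and $\Delta_2$ have the same record. Glue the upper half of $\Delta_1$ to the lower half of $\Delta_2$ along $Z$. Every edge again has one producer and one consumer. The glued graph and its feeding relation are both acyclic, because the record would transfer any cycle meeting both halves to $\Delta_1$.

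Execute the cells in an order compatible with feeding, and keep track of the edges produced but not yet consumed. Initially these form the top of $\Delta_1$, and finally they form the bottom of $\Delta_2$. The two sides of a cell have the same ends, so these edges always form a unit flow from $s$ to $t$. By acyclicity, they form a single path. When a cell is executed, all edges of its old side are present, so the execution is a step on the label of this path. Hence the tops of $\Delta_1$ and $\Delta_2$ have congruent labels. ∎

**Lemma 7.** *Suppose that $\alpha,\beta,\gamma$ are non-empty words, and that $\gamma\alpha$ and $\alpha\beta$ are congruent bricks. Then blocks have unbounded span.*

*Proof.* Take a derivation removing all inner vertices of $\alpha\beta$, reverse it, and then derive $\gamma\alpha$. This gives a block $E$ with top $\alpha\beta$ and bottom $\gamma\alpha$. Use copies $E_1,\dots,E_n$ of $E$ to derive
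$$\alpha\beta^n\Rightarrow\gamma\alpha\beta^{n-1}\Rightarrow\dots\Rightarrow\gamma^n\alpha .$$
Since $\alpha$ is non-empty, $E_{i+1}$ removes the last vertex of $E_i$. So the whole diagram is a block.

Since $\gamma$ is non-empty, for $i\ge2$ each vertex of $E_i$ was created in $E_{i-1}$ or $E_i$, or belongs to the $i$th original copy of $\beta$. Since $\beta$ is non-empty, $E_i$ and $E_j$ are therefore disjoint when $|i-j|\ge2$. Every edge lies in some $E_i$, so the span is at least $n-2$. ∎

Within a diagram, write $x\le y$ if there is a path from $x$ to $y$. Call a pair $x<y$ *linked* if no third vertex lies on all paths from $x$ to $y$. The ends of an edge are linked.

**Lemma 8.** *The following hold in any diagram.*

1. *If $(x,y)$ is linked, then the label of every path from $x$ to $y$ is a brick.*
2. *Suppose that $(x,y)$ is linked, $y<z$, and some path from $x$ to $z$ avoids $y$. Then there is a vertex $y'$ with $y<y'\le z$, reachable from $y$ in at most $\ell$ edges, such that $(x,y')$ is linked. The same holds with all edges reversed.*
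3. *If $x\le x'<y\le y'$, and $(x,y)$ and $(x',y')$ are linked, then $(x,y')$ is linked.*

*Proof.* We first show that any two paths with the same ends are connected by *exchanges*, each replacing one side of a cell by the other. Use induction on the number of cells. The inner vertices of the most recently drawn side have just one incoming and one outgoing edge. If such a vertex is an end of the two paths, they share their first or last edge, which we discard. Otherwise a path meeting the interior of that side contains the whole side. An exchange then moves it into the smaller diagram.

Statement 1 now follows from (U), since each inner vertex of the path is removed by some sequence of exchanges.

For statement 2, take a sequence of exchanges from an $x$–$z$ path through $y$ to one avoiding $y$. Consider the first exchange that loses $y$, and let $y'$ be the sink of its cell. Then $y$ is an inner vertex of one side, and $y<y'\le z$. A third vertex lying on all paths from $x$ to $y'$ must lie on a path that goes from $x$ to $y$ and then follows this side. It cannot precede $y$, since $(x,y)$ is linked. Nor can it be $y$ or a later inner vertex of the side, since the other side avoids these. So $(x,y')$ is linked. The reversed statement has the same proof.

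For statement 3, take a path through $x,x',y,y'$. Each of its inner vertices lies strictly between $x$ and $y$, or strictly between $x'$ and $y'$, and so can be avoided. ∎

Say that $z$ *post-dominates* $y$ if every path from $y$ to $t$ contains $z$. Every vertex post-dominates itself.

**Lemma 9.** *If blocks have bounded span, then $\mathcal L$ is tame.*

*Proof.* By Lemma 6, the bricks fall into some finite number $m$ of congruence classes. We first show:

**(X)** *No diagram has vertices $x_0<\dots<x_m<z_0<\dots<z_m$ such that every pair $(x_i,z_i)$ is linked.*

Indeed, take a path through all these vertices. By Lemma 8(1), its segments from $x_i$ to $z_i$ are labelled by bricks, and two of these must be congruent. They have the forms $\gamma\alpha$ and $\alpha\beta$ with $\alpha,\beta,\gamma$ non-empty, contradicting Lemma 7.

Now fix a block. Let $h(x)$ be the directed distance from $s$ to $x$, and put $J=(m+1)\ell$. Call a vertex *$j$-covered* if it is post-dominated by a vertex $z$ with $h(z)\le j$. We claim that any neighbour $y'$ of a $j$-covered vertex $y$, in either direction, is $(j+J)$-covered.

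Let $z$ post-dominate $y$, with $h(z)\le j$. Suppose first that the edge goes from $y$ to $y'$. If $z=y$, then $h(y')\le j+1$. Otherwise $z$ post-dominates $y'$. In both cases the claim holds.

Now suppose that the edge goes from $y'$ to $y$, and that $y'$ is not $(j+J)$-covered. Let $z'$ be the first post-dominator of $y'$ other than $y'$ itself. Then $(y',z')$ is linked, and both $h(y')$ and $h(z')$ exceed $j+J$. Every path from $y$ to $t$ contains both $z$ and $z'$. If $z'\le z$, then $z$ would post-dominate $y'$. So $z<z'$.

Starting from the linked pair $(y',y)$, apply Lemma 8(2) repeatedly with target $z'$. This is possible because $(y',z')$ is linked. We obtain a path from $y$ to $z'$ on which vertices linked to $y'$ occur at intervals of at most $\ell$. This path contains $z$, and has more than $J$ edges after $z$. So there are vertices
$$z\le z_0<\dots<z_m\qquad\text{with every }(y',z_i)\text{ linked.}$$

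Next consider a shortest path from $s$ to $z$, continued to $z_0$. It avoids every vertex $x\le y'$ with $h(x)>j$. Starting from the linked pair $(y',z_0)$, we may therefore apply the reversed form of Lemma 8(2) $m$ times, with target $s$. Each application lowers $h$ by at most $\ell$, so $h$ stays above $j$. We obtain vertices
$$x_0<\dots<x_m=y'\qquad\text{with every }(x_i,z_0)\text{ linked.}$$

By Lemma 8(3), every pair $(x_i,z_i)$ is linked. This contradicts (X), and proves the claim.

The vertex $s$ is $0$-covered. If $r$ bounds the spans, the claim shows that $t$ is $rJ$-covered. Since $t$ is its own only post-dominator, $h(t)\le rJ$. ∎

### B. Undecidability

We use three standard facts of graph theory [8]. First, a graph has treewidth at least $n-1$ if it has $n$ disjoint connected *rows* and $n$ disjoint connected *columns*, with every row meeting every column. Second, graphs of unbounded treewidth have all square grids as minors [17]. Third, by Whitney's theorem, a planar supergraph of a square grid of side at least three, on the same vertices, can only add edges between vertices on a common face of the grid.

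**Lemma 10.** *If blocks have unbounded span, then diagrams have unbounded treewidth.*

*Proof.* Given $n$, take a block $\Delta$ of span greater than $(2\ell+1)n+\ell$. The *level* of a vertex is its undirected distance from $s$.

Fix $i=(2\ell+1)j$ with $1\le j\le n$, and consider the edges joining levels $i$ and $i+1$. Every current path contains an odd number of these edges, and the boundary of every cell contains an even number. Divide them into groups, by the equivalence relation generated by lying on a common cell. A step preserves the parity of the number of current edges in each group. So some group meets both the top and the bottom. Together with the cells containing its edges, this group forms a connected set $K_j$, whose levels lie between $i-\ell$ and $i+\ell$. The sets $K_1,\dots,K_n$ are disjoint, and avoid $s$ and $t$.

Now run the derivation of $\Delta$ alternately forwards and backwards, $n$ times in all. The resulting diagram is a stack of copies of $\Delta$, each the mirror image of the last. As rows, take the interiors of the current paths at the start of the $n$ passes. These are disjoint because $\Delta$ is a block. As the $j$th column, take the union of the copies of $K_j$. It is connected and meets every row, since $K_j$ meets both the top and the bottom. ∎

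**Lemma 11.** *If diagrams have unbounded treewidth, then $\mathrm{Sat}(\mathcal L)$ is $\Pi^0_1$-hard.*

*Proof.* The problem whether a finite set $T$ of Wang tiles tiles $\mathbb Z^2$ is $\Pi^0_1$-complete [4]. By compactness, $T$ does so if and only if it tiles every finite square.

Use the tiles as proposition letters, together with a letter $p_\rho$ for each *residue* $\rho\in(\mathbb Z/(2\ell+1))^2$. Let $e_1,e_2$ be the unit vectors. The global axiom $\varphi_T$ says that each world has exactly one tile and exactly one residue. It also contains the following conjuncts, for all $\rho$, $a\in\Sigma$, $L\in\mathcal L$ and $\tau\in T$:

$$p_\rho\to\Diamond^a p_{\rho+\delta}\qquad(\delta\in\{-1,0,1\}^2),\tag{1}$$

$$\Diamond^L_{\le1}\,p_\rho,\tag{2}$$

$$p_\rho\wedge\tau\to\Box^a\Big(p_{\rho+\delta}\to\bigvee T_{\tau,\delta}\Big)\qquad(\delta\in\{0,\pm e_1,\pm e_2\}).\tag{3}$$

Here $T_{\tau,\delta}$ is the set of tiles allowed at offset $\delta$ from $\tau$, and $T_{\tau,0}=\{\tau\}$.

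Suppose that $T$ tiles the plane. Take $\mathbb Z^2$ as the set of worlds, with the given tiles and the obvious residues. Draw an $a$-edge from $x$ to $x+\delta$ for all $a$ and all $\delta\in\{-1,0,1\}^2$. An $L$-path changes each coordinate by at most $\ell$, so (2) holds. The other conjuncts are immediate.

Conversely, let $\mathfrak A$ be a model of $\varphi_T$, and let $n\ge1$. Take a diagram $\Delta$ having the grid $\{0,\dots,3n\}^2$ as a minor. Enlarge the connected branch sets until they partition the vertices of $\Delta$. Since $\Delta$ is planar, each of its edges lies within one branch set, or joins two branch sets that lie on a common unit square or both lie on the perimeter. Put $D(i,j)=\min(i,j,3n-i,3n-j)$, and map the whole branch set of $(i,j)$ to
$$f(i,j)=\Big(\min\big(\max(i-n,0),D(i,j)\big),\ \min\big(\max(j-n,0),D(i,j)\big)\Big).$$
This map is zero on the perimeter. Along every edge of $\Delta$, it changes each coordinate by at most 1. On the central square $\{n,\dots,2n\}^2$, it is a translation.

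We construct a homomorphism $g:\Delta\to\mathfrak A$ such that the residue of $g(x)$ is that of $f(x)$. By (1), all residues occur, and the top can be mapped. Suppose a step creates an $L$-cell with source $x$ and sink $z$. By (1), its new side can be mapped to a path from $g(x)$ with the required residues. The end of this path and $g(z)$ both lie in $L(g(x))$, and they have the same residue. By (2), they coincide. So $g$ extends to the new side.

By (3), all vertices of a branch set receive the same tile under $g$, and adjacent branch sets in the central square receive compatible tiles. Thus $T$ tiles a square of side $n+1$. As $n$ was arbitrary, $T$ tiles the plane. ∎

We can now assemble Theorem 3. Condition 2 implies condition 4 by Theorem 2. For finitary families, being a model of $\varphi$ is a first-order property, so $\mathrm{Sat}(\mathcal L)$ is in $\Pi^0_1$. Under condition 4, it is also recursively enumerable, by Courcelle's result. So condition 4 implies condition 1. Condition 1 implies condition 3 by Lemma 11, and condition 3 implies condition 2 by Lemmas 10 and 9. The complexity statements follow from Lemmas 5 and 11.

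**Corollary.** *For a non-empty word $w$, the problem $\mathrm{Sat}(\{\{w\}\})$ is decidable if and only if no proper non-empty prefix of $w$ is also a suffix of $w$.*

*Proof.* If there is such a prefix $\alpha$, then $w=\gamma\alpha=\alpha\beta$ is a brick, and Lemma 7 applies. Otherwise, occurrences of $w$ never overlap, so the only bricks are $w$ and the single letters. ∎

## V. Role boxes

A role box $\mathcal R$ is *acyclic* if its letters can be ordered so that, in each inclusion, every letter on the left precedes the letter on the right. Let $L_b$ be the set of words obtainable from the letter $b$ by replacing right-hand sides by left-hand sides zero or more times. The family of $\mathcal R$ is $\mathcal L(\mathcal R)=\{L_b: b\in\Sigma\}$. It is finitary when $\mathcal R$ is acyclic.

**Lemma 12.** *An acyclic role box $\mathcal R$ is safe if and only if $\mathcal L(\mathcal R)$ is tame.*

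*Proof.* In a model of $\mathcal R$, the $b$-successors of $x$ are exactly the members of $L_b(x)$. Any structure can be *closed* to a model of $\mathcal R$ by adding a $b$-edge alongside each $L_b$-path, and this changes none of the sets $L_b(x)$. So reading number restrictions on $b$ as operators $\Diamond^{L_b}$ reduces the description logic problem to $\mathrm{Sat}(\mathcal L(\mathcal R))$. Hence tameness implies safety.

If the family is not tame, Lemma 11 applies. Over models of $\mathcal R$, the formula $\varphi_T$ is expressible as a TBox. The model on $\mathbb Z^2$ constructed there still satisfies $\varphi_T$ after closure, since every edge then changes each coordinate by at most $\ell$. So the same reduction shows that $\mathcal R$ is unsafe. ∎

For the second part of Theorem 4, consider Turing machines with a total transition function $Q\times\Gamma\to Q\times\Gamma\times\{-1,0,1\}$. Such a machine $M$ acts on all configurations, each consisting of a state, a head position and an arbitrary two-way infinite tape. It is *reversible* if this action is bijective. Kari and Ollinger proved that it is undecidable whether a reversible machine is *periodic*, that is, whether $M^n$ is the identity for some $n\ge1$ ([13]; see also [2]).

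A reversible machine is periodic if and only if there is a uniform bound on the number of tape squares visited in an orbit. Indeed, periodicity bounds the sizes of the orbits, and hence the number of squares visited. Conversely, a bound on the squares visited bounds the sizes of the orbits, and a bijection whose orbits have bounded size has finite order.

**Lemma 13.** *From a reversible machine $M$ one can compute a role box $\mathcal R_M$, of the form stated in Theorem 4, whose family is tame if and only if $M$ is periodic.*

*Proof.* For $q\in Q$ and $a\in\Gamma$, take a *left* letter $\bar a$, a *head* letter $[q,a]$ and a *right* letter $a$. For each transition $(q,a)\mapsto(q',b,\delta)$ and each $c\in\Gamma$, form the following pair of words $(u,v)$:

| $\delta$ | $u$ | $v$ |
|---|---|---|
| $0$ | $[q,a]$ | $[q',b]$ |
| $+1$ | $[q,a]\,c$ | $\bar b\,[q',c]$ |
| $-1$ | $\bar c\,[q,a]$ | $[q',c]\,b$ |

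For each pair, take a new letter $r$, and put the inclusions $u\sqsubseteq r$ and $v\sqsubseteq r$ into $\mathcal R_M$. Its family consists of the languages $\{r,u,v\}$ and some one-letter languages.

Suppose $M$ is not periodic. Then there are finite runs visiting exactly $n$ squares, for arbitrarily large $n$. Written out on those squares, such a run is a derivation. The head crosses every internal boundary, so the diagram is a block. All its steps preserve length, so every path from $s$ to $t$ has length $n$. Hence the family is not tame.

Suppose instead that each orbit visits at most $n$ squares. We show that bricks have length at most $n$, which implies tameness. Replacing each letter $r$ by its word $u$ turns a brick into a brick at least as long for the family of pairs $\{u,v\}$. (The additional inner vertices are removed by steps replacing $u$ by itself.) So consider a brick $w$ for this family, with $|w|\ge2$.

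Every word in the table begins with a left or head letter, and ends with a head or right letter. The only two-letter words are left–head and head–right. Therefore a vertex preceded by a head or right letter, and followed by a left or head letter, keeps this property and is never removed.

Some step applies to $w$, so $w$ contains a head letter. Take the maximal factor around it of the form left$^*$ head right$^*$. By the previous paragraph, its ends cannot be inner vertices of $w$. So this factor is all of $w$.

Extend $w$ arbitrarily to a configuration. Each step of a derivation from $w$ then acts as $M$, as $M^{-1}$ or as the identity, and so stays within one orbit. If a step removes the vertex between two squares, that orbit visits both. Hence $|w|\le n$. ∎

Theorem 4 follows from Lemmas 12 and 13.

## VI. Converse modalities

We now allow formulas $\Diamond^{a^-}\psi$, true at $x$ if some $a$-predecessor of $x$ satisfies $\psi$. Types, narrow triples and the number $N$ are as in Section III.

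### A. Decidability

**Lemma 14.** *If $\mathcal L$ is ranked, then every satisfiable input to $\mathrm{Sat}^-(\mathcal L)$ has a countable model of computably bounded treewidth.*

*Proof.* Let $\mathfrak A$ be a model, which we may take to be countable. A *key* is a pair $(i,z)$ of a rank and a world. A world $y$ *holds* $(i,z)$ if, for some left quotient $K$ of a language of rank $i$, there is a non-empty $K$-path from $y$ to $z$, and at most $N$ members of $K(y)$ have the type of $z$.

By induction on $i$, let $S_i(y)$ consist of all keys $(j,z)$ with $j<i$ held by $y$, together with the members of the corresponding sets $S_j(z)$. Put $S(y)=\bigcup_iS_i(y)$. The size of $S(y)$ is computably bounded. For a key $C=(i,z)$, put $C{\downarrow}=S_i(z)$. If $C\in S_i(y)$, then $C{\downarrow}\subseteq S_i(y)$.

We generate a tree of *elements*. Each element $x$ has an image $\pi(x)$ in $\mathfrak A$, and acquires a *value* $x[C]$ for every $C\in S(\pi(x))$. The value $x[(i,z)]$ is an element with image $z$. We maintain the following invariant.

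**(I)** *Whenever $x[C]$ is defined and $D\in C{\downarrow}$, both $x[D]$ and $x[C][D]$ are defined, and they are equal.*

Begin with one element, whose image satisfies $\varphi_0$ and which has no values. Process each element $x$ once, in some fair order, as follows. Write $y=\pi(x)$.

1. Take the keys $C=(i,z)\in S(y)$ with $x[C]$ undefined, in order of increasing rank. For each, create a child $x'$ with image $z$. Set $x'[D]=x[D]$ for $D\in C{\downarrow}$, and set $x[C]=x'$.
2. For each $a$-edge from $y$ to a world $w$, let $C=(\operatorname{rank}a,w)$. If $C\in S(y)$, draw an $a$-edge from $x$ to $x[C]$. Otherwise create a child $x'$ with image $w$, set $x'[D]=x[D]$ for $D\in C{\downarrow}\cap S(y)$, and draw an $a$-edge from $x$ to $x'$.
3. For each $a$-edge from a world $v$ to $y$, let $C=(\operatorname{rank}a,y)$. Create a child $x'$ with image $v$, and set $x'[D]=x[D]$ for $D\in C{\downarrow}\cap S(v)$. If $C\in S(v)$, also set $x'[C]=x$. Draw an $a$-edge from $x'$ to $x$.

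Each set of keys copied is closed under $\downarrow$, so (I) is preserved. Moreover, the construction ensures the following.

**(E)** *For every $a$-edge from $x$ to $x'$, with $C=(\operatorname{rank}a,\pi(x'))$, we have $x[D]=x'[D]$ for all $D\in C{\downarrow}\cap S(\pi(x))$. If $C\in S(\pi(x))$, then $x'=x[C]$.*

Pull the valuation back along $\pi$. The map $\pi$ is a homomorphism, and every edge entering or leaving $\pi(x)$ lifts to an edge entering or leaving $x$.

Suppose $(\pi(x),L,z)$ is narrow, and consider an $L$-path from $x$ to an element with image $z$. The image of each non-final element of this path holds the key $D=(\operatorname{rank}L,z)$. Each non-final edge has rank greater than that of $L$, so by (E) it preserves the value at $D$. The final edge has the rank of $L$, so by (E) it leads to that value. Thus every such path ends at $x[D]$. As in Lemma 2, it follows that $\pi$ preserves types, and we have a model.

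Let the bag at $x$ consist of $x$, its parent and its values. Every edge lies in a bag. Each value of $x$ is its parent, one of its children, or a value of its parent. Hence the bags containing a given element form a subtree. ∎

### B. Undecidability

Draw an *arrow* from $a$ to $b$ if, for some $L\in\mathcal L$, the letter $a$ occurs in a word of $L$, and $b$ is the last letter of a word of $L$. The arrow is *strict* if the occurrence of $a$ can be chosen not to be the last letter of its word.

Ranks cannot increase along arrows, and must decrease along strict ones. Conversely, suppose no cycle contains a strict arrow. Then we obtain a ranking by assigning to $a$ the greatest number of strict arrows on a walk from $a$. So $\mathcal L$ is ranked if and only if no cycle contains a strict arrow. For finitary families, this can be tested in polynomial time.

**Lemma 15.** *If $\mathcal L$ is finitary and not ranked, then $\mathrm{Sat}^-(\mathcal L)$ is undecidable.*

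*Proof.* Take a cycle $a_0,a_1,\dots,a_n=a_0$ containing a strict arrow. For $1\le i\le n$, some $L_i\in\mathcal L$ contains words $\gamma_ia_{i-1}\beta_i$ and $\gamma_i'a_i$, and we may choose these so that $\beta=\beta_1\cdots\beta_n$ is non-empty. Add to $\varphi_T$ the conjuncts
$$p_\rho\to\Diamond^{a^-}p_\rho.\tag{4}$$
If $T$ tiles the plane, the model on $\mathbb Z^2$ still satisfies the formula.

Conversely, take any model. By (1), from each world $w$ we may choose a path labelled $\beta$ whose first edge adds $e_1$ to the residue, and whose other edges preserve it. Call its end $X(w)$. Define $Y(w)$ in the same way, using $e_2$. We claim that $X(Y(w))=Y(X(w))$.

Let $\rho$ be the residue of $w$. The two worlds in question are the ends of two paths from $w$ labelled $\beta\beta$, on which all residues lie in $\rho+\{0,1\}^2$. Extend the indexing of the cycle periodically. For $0\le i\le2n$, let $w_i$ and $w_i'$ be the worlds reached on these paths after reading $\beta_1\cdots\beta_i$. We show by induction that some world $y_i$ of residue $\rho$ has $a_i$-edges to both $w_i$ and $w_i'$.

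For $i=0$, use (4). Given $y_{i-1}$, use (4) to find a world $x$ of residue $\rho$ with a path labelled $\gamma_i$ to $y_{i-1}$. Then $w_i,w_i'\in L_i(x)$. By (1), there is a path labelled $\gamma_i'$ from $x$ to a world $y_i$ of residue $\rho$, and $y_i$ has $a_i$-successors with the residues of $w_i$ and $w_i'$. These successors also lie in $L_i(x)$. By (2), they are $w_i$ and $w_i'$. This completes the induction.

At the last stage, $w_{2n}$ and $w_{2n}'$ lie in the same set $L_{2n}(x)$ and have the same residue. By (2), they coincide, which proves the claim. Now (3) shows that assigning to $(i,j)$ the tile of $X^iY^j(w)$ tiles the quadrant. Hence $T$ tiles the plane. ∎

Theorem 5 follows from Lemmas 14 and 15 and Courcelle's result. In particular, counting along a single word is decidable with converse exactly when its last letter occurs nowhere else in it. Counting along $abb$ is therefore decidable without converse, and undecidable with it.

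## VII. Conclusion

We have determined exactly when one can count along a fixed finite set of finite path languages in the presence of global axioms. Decidability holds precisely when the associated blocks can be crossed by paths of bounded length. The problem is then ExpTime-complete under unary coding, and is $\Pi^0_1$-complete in every other case. This characterizes the safe acyclic role boxes, and the characterization cannot be replaced by an algorithm. With ungraded converse, the exact condition is the existence of a ranking.

Both conditions also guarantee decidability for infinite regular languages, but we have proved them necessary only for finite ones. The exact boundary for infinite languages is left open, as is the precise complexity of the tame finitary case under binary coding.
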